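\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{\mathbf G_{m,n}}
\newcommand{\n}{\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Mean curvature flow via the tangent projection]
{Mean curvature flow with convex Gauss image via the tangent projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xin's two long time existence theorems for the mean curvature flow, one for space-like submanifolds of pseudo-Euclidean space and one for submanifolds of Euclidean space. The evolution equations come from Bochner's formula, applied first to the coordinate functions and then to the orthogonal projection onto the tangent space. No Simons type identity and no comparison theorem on the Grassmannian is needed.
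\end{abstract}

\maketitle

\section{Introduction}

An entire graph of codimension one with bounded gradient moves by its mean curvature for all time. This theorem of Ecker-Huisken \cite{EH} rests on two facts.

1. The bound on the gradient is preserved by the flow.

2. The squared norm of the second fundamental form, multiplied by a suitable function of the gradient, obeys the maximum principle.

Xin \cite{X} carried this scheme over to higher codimension, in Euclidean and in pseudo-Euclidean space, by restricting the image of the Gauss map. His proof combines a Simons type identity, a sharp matrix inequality \cite{LL}, Wang's theorem that the Gauss maps form a harmonic map heat flow \cite{W1}, and the Hessian comparison theorem on Grassmannian manifolds.

More general results have been obtained since. With the same ingredients and a better weight, Xin-Yang \cite{XY} extended the Euclidean estimates to geodesic balls of any radius less than $\frac{\sqrt2}{4}\pi$. Lubbe \cite{Lu} treated strictly length-decreasing maps, and Savas-Halilaj and Smoczyk \cite{SS} treated uniformly area-decreasing maps in codimension two. Lambert-Lotay \cite{LaLo} proved long time existence for every entire space-like graph, using local estimates and a Neumann problem.

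Our purpose is to prove the two main theorems of \cite{X} with as few tools as possible. We do not recover the more general results just mentioned. The two signatures are handled together in \S2, and \S3 and \S4 complete the proofs.

\tableofcontents

Let $\Gr$ be the Grassmannian of $m$-planes in $\R^{m+n}$, and let $\Gr^n$ be that of space-like $m$-planes in the pseudo-Euclidean space $\R^{m+n}_n$ of index $n$. Both carry their canonical metrics. As in \cite{X}, \emph{bounded curvature} means that the second fundamental form is bounded. Submanifolds are smooth and, without loss of generality, connected. The main theorems are the following.

\begin{thm}\label{main1}
Suppose that a complete space-like $m$-submanifold $F:M\to\R^{m+n}_n$ has bounded curvature, and that its Gauss image is a bounded subset of $\Gr^n$. Then the mean curvature flow starting from $F$ has a smooth solution on $M\times[0,\infty)$.
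\end{thm}

\begin{thm}\label{main2}
Suppose that a complete $m$-submanifold $F:M\to\R^{m+n}$ has bounded curvature, and that its Gauss image is contained in a geodesic ball of $\Gr$ of radius $R_0<1/\sqrt5$. Then the mean curvature flow starting from $F$ has a smooth solution on $M\times[0,\infty)$.
\end{thm}

\begin{rem}
Theorem \ref{main1} is Theorem 1.1 of \cite{X}. Theorem \ref{main2} contains Theorem 1.2 of \cite{X}, because $\frac{\sqrt2}{12}\pi<0.38$ and $1/\sqrt5>0.44$.
\end{rem}

The idea is to regard the Gauss map as a matrix, the projection $P$ onto the tangent space. The entries of $P$ are inner products of gradients of coordinate functions, and the second fundamental form $B$ is the gradient of $P$. Thus Bochner's formula gives the evolution of $P$, and a second application gives that of $\|B\|^2$. In place of the distance on the Grassmannian we use $\varphi=|\n y|^2$, where $y$ is the vertical part of the position vector. With $L=\partial_t-\Delta$, the outcome is
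\begin{align*}
&L\varphi\le0, && L\|B\|^2\le0 &&\text{in }\R^{m+n}_n,\\
&L\varphi\le-2(1-2\varphi)\|B\|^2, && L\|B\|^2\le10\|B\|^4 &&\text{in }\R^{m+n}.
\end{align*}
In the second case the maximum principle applies directly to $\|B\|^2/(1-5\varphi)$. The Codazzi and Ricci equations, the normal connection and Kato's inequality never enter. We work with graphs, so the elementary maximum principle on $\R^m$ suffices, and no estimate for the derivatives of $B$ is needed. Beyond the Gauss equation and Bochner's formula, we quote only linear parabolic theory and the Schauder-Tychonoff theorem, both for short time existence.

Several ingredients have appeared before. The description of $B$ as the derivative of $P$ is used by Hutchinson \cite{Hu}. The heat equation for $P$ is the matrix form of Wang's theorem, and appears in Binz-Kov\'acs \cite{BK}. Applying Bochner's formula to it follows Eells-Sampson \cite{ES}. The function $\varphi$ is, up to an additive constant, the squared gradient function of \cite{LaLo}, and it is used in codimension two in \cite{SS}. Dividing the curvature by a positive supersolution is the device of \cite{EH}. Wang \cite{W2} used it in higher codimension, with the same constant $10$, which he obtained from a Simons type identity.

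\section{Submanifolds in Both Signatures}

Write vectors of $\R^m\times\R^n$ as $a=(a',a'')$ and set
$$\ip ab=a'\cdot b'+\sigma\,a''\cdot b'',$$
where $\sigma=1$ for $\R^{m+n}$ and $\sigma=-1$ for $\R^{m+n}_n$. Euclidean norms of vectors and matrices are denoted by $|\cdot|$.

Let $F:M\times[0,T]\to\R^m\times\R^n$ be a space-like solution of the mean curvature flow
\begin{equation}\label{mcf}
\partial_tF=H.
\end{equation}
Since $H=\Delta F$, this says $LF=0$. Let $\{e_i\}$ be a local orthonormal tangent frame. Subscripts on functions denote covariant derivatives in this frame, and repeated indices are summed. Thus $F_i=e_i$ and $F_{ij}=B_{ij}$. Put
$$Q_{ij}=\ip{B_{ik}}{B_{jk}},\qquad \|B\|^2=\sigma\tr Q,\qquad \varphi=\sum_i|e_i''|^2 .$$
The matrix $\sigma Q$ is non-negative. The function $\varphi$ equals $|\n y|^2$ for $y=F''$, and depends only on the tangent plane.

\subsection{Bochner Type Formula}

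\begin{pro}
For smooth functions $f,h$ on $M\times[0,T]$,
\begin{equation}\label{boch}
L(f_kh_k)=(Lf)_kh_k+f_k(Lh)_k-2f_{kl}h_{kl}+2Q_{kl}f_kh_l .
\end{equation}
\end{pro}

\begin{proof}
The metric evolves by $\partial_tg_{kl}=-2\ip H{B_{kl}}$, so
$$\partial_t(f_kh_k)=(\partial_tf)_kh_k+f_k(\partial_th)_k+2\ip H{B_{kl}}f_kh_l.$$
Subtract Bochner's formula
$$\Delta(f_kh_k)=(\Delta f)_kh_k+f_k(\Delta h)_k+2f_{kl}h_{kl}+2\,\mathrm{Ric}_{kl}f_kh_l,$$
and use the Gauss equation $\mathrm{Ric}_{kl}=\ip H{B_{kl}}-Q_{kl}$.
\end{proof}

By bilinearity, \eqref{boch} also holds for vector-valued functions, with products taken in any constant symmetric bilinear form. Taking $f=h=y$ and the Euclidean product gives
\begin{equation}\label{phi}
L\varphi=-2\sum_{k,l}|B_{kl}''|^2+2Q_{kl}\,e_k''\cdot e_l'' .
\end{equation}

\subsection{Gauss Maps under the Evolution}

Let $Pa=\ip a{e_j}e_j$ be the tangent projection, viewed as a function with values in the endomorphisms of $\R^m\times\R^n$. Put $J=2P-I$, so that $J^2=I$. Call an endomorphism \emph{even} if it preserves the tangent and normal spaces, and \emph{odd} if it exchanges them. Equivalently, it commutes or anticommutes with $J$. The product of an even and an odd endomorphism has trace zero. Differentiating $J^2=I$ shows that $P_k$ and $\partial_tP$ are odd.

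Explicitly, $P_ka=\ip a{B_{kj}}e_j+\ip a{e_j}B_{kj}$. It follows that
\begin{equation}\label{E}
\tr(P_kP_l)=2Q_{kl},\qquad
Ea=Q_{kl}\ip a{e_k}e_l+\ip a{B_{kl}}B_{kl},
\end{equation}
where $E=P_kP_k$. In particular $E$ is even, and each of its two blocks has trace $\tr Q$.

\begin{pro}
Under the mean curvature flow $LP=2JE$, and
\begin{equation}\label{B}
\sigma L\|B\|^2=4\tr E^2-\tr(P_{kl}P_{kl})+2|Q|^2 .
\end{equation}
\end{pro}

\begin{proof}
For constant vectors $a,b$ take $f=\ip Fa$ and $h=\ip Fb$. Then $Lf=Lh=0$ and $f_kh_k=\ip{Pa}b$. By \eqref{boch} and \eqref{E},
$$\ip{(LP)a}b=-2\ip a{B_{kl}}\ip b{B_{kl}}+2Q_{kl}\ip a{e_k}\ip b{e_l}=2\ip{JEa}b.$$
So $LP=2JE$, which is even.

Next take $f=h=P$, with the bilinear form $\tr(XY)$. By \eqref{boch} and \eqref{E},
$$\sigma L\|B\|^2=\tfrac12L\tr(P_kP_k)=\tr\big(P_k(LP)_k\big)-\tr(P_{kl}P_{kl})+2|Q|^2 .$$
By parity, $\tr(P_k\,LP)$ and $\tr(\partial_tP\,LP)$ vanish identically. Taking the divergence of the first and then using the second, we get
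$$\tr\big(P_k(LP)_k\big)=-\tr(\Delta P\,LP)=\tr\big((LP)^2\big)=4\tr E^2.\qedhere$$
\end{proof}

\subsection{Maximum Principle and Short Time Existence}

This subsection contains the standard analytic facts. We give proofs, since only the first two derivatives of the initial graph will be bounded.

The graph of an $n\times m$ matrix $p$ with singular values $\lambda_i$ is a plane with
$$g(p)=I+\sigma p^Tp,\qquad \varphi(p)=\sum_i\frac{\lambda_i^2}{1+\sigma\lambda_i^2}.$$
Define an open set of matrices by
$$\Omega=\{p:g(p)>0\}\ \text{ if }\sigma=-1,\qquad \Omega=\{p:\varphi(p)<\tfrac15\}\ \text{ if }\sigma=1.$$
Fix a number $\varphi_0\ge0$, with $\varphi_0<\frac15$ if $\sigma=1$. Then $K=\{p\in\Omega:\varphi(p)\le\varphi_0\}$ is compact.

The second fundamental form of the graph of $u:\R^m\to\R^n$ is the normal part of $(0,D^2u)$, and normal projection is injective on vertical vectors. Hence $\|B\|$ and $|D^2u|$ are uniformly comparable as long as $Du$ stays in a compact subset of $\Omega$.

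\begin{lem}\label{graph}
A complete space-like $m$-submanifold with bounded curvature and $\varphi\le\varphi_0$ is the graph of a smooth map $u_0:\R^m\to\R^n$ with $Du_0\in K$ and $D^2u_0$ bounded.
\end{lem}

\begin{proof}
A unit tangent vector $v$ satisfies $|v'|^2=1-\sigma|v''|^2\ge\frac45$. So $F':M\to\R^m$ pulls the Euclidean metric back to a complete metric. It is therefore a covering map, and hence a diffeomorphism.
\end{proof}

Consider the system
\begin{equation}\label{sys}
\partial_tu=g^{ij}(Du)D_{ij}u,\qquad u(\cdot,0)=u_0,
\end{equation}
where $(g^{ij})=g^{-1}$. We call a smooth solution on $\R^m\times[0,T]$ \emph{regular} if $D^2u$ is bounded and $Du$ stays in a compact subset of $\Omega$.

A regular solution gives a solution of \eqref{mcf}. Indeed, for $G=(x,u)$ the normal part of $\partial_tG=g^{ij}D_{ij}G$ is $H$, so that $H=\partial_tG+DG(H')$. The smooth bounded vector field $H'$ generates diffeomorphisms $\Phi_t$ of $\R^m$ with $\Phi_0=\mathrm{id}$, and $F=G(\Phi_t(\cdot),t)$ solves \eqref{mcf}. In the coordinates $x$ we have
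$$L=\partial_t-g^{ij}(Du)D_{ij},$$
the first order terms being absent because $Lx^k=0$. Thus the following maximum principle applies to $L$.

\begin{lem}\label{max}
Let $(a^{ij})\ge0$ and $b^i$ be bounded on $\R^m\times[0,T]$. Let $f$ be bounded and continuous, and of class $C^{2,1}$ for $t>0$. Suppose that $f\le A$ at $t=0$, and that $\partial_tf\le a^{ij}D_{ij}f+b^iD_if$ wherever $f>A$. Then $f\le A$.
\end{lem}

\begin{proof}
For large $N$, the function $\psi=\sqrt{1+|x|^2}+Nt$ satisfies $\partial_t\psi>a^{ij}D_{ij}\psi+b^iD_i\psi$. For $\varepsilon>0$, the function $f-\varepsilon\psi$ attains its maximum. It cannot do so at a point where $f>A$, since there $t>0$ and it is a strict subsolution. Hence $f-\varepsilon\psi\le A$. Let $\varepsilon\to0$.
\end{proof}

We recall three facts from linear theory (\cite[Chapters 1 and 3]{Fr}, \cite[Chapter IV]{LSU}). They concern the scalar equation $\partial_tv=a^{ij}D_{ij}v+f$ on $\R^m\times[0,\tau]$, $\tau\le1$, where $(a^{ij})$ is bounded, uniformly elliptic and uniformly H\"older continuous.

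(a) If $f$ is bounded and locally H\"older continuous, there is a bounded classical solution with zero initial value.

(b) If $f=0$ on $Z=B_r(x)\times(t-r^2,t]$, then $r^2|D^2v(x,t)|\le C\sup_Z|v|$. The same bound holds for the scaled parabolic $C^{2+\gamma}$ norm on the cylinder of half the radius. Here $C$ depends only on $m$ and on the stated bounds for $a^{ij}$, and $\gamma\in(0,1)$ is their H\"older exponent.

(c) If $f=0$, the initial value is smooth, and $a^{ij}$ is locally of parabolic class $C^{k+\gamma}$ up to $t=0$, then $v$ is locally of class $C^{k+2+\gamma}$ up to $t=0$.

\begin{lem}\label{short}
If $u_0$ is smooth, $Du_0\in K$ and $|D^2u_0|\le\Lambda$, then \eqref{sys} has a regular solution on $[0,\tau]$, where $\tau>0$ depends only on $K$ and $\Lambda$.
\end{lem}

\begin{proof}
Choose $\delta>0$ so that the closed $\delta$-neighborhood of $K$ lies in $\Omega$. Below, $C$ depends only on $K,\delta,\Lambda$. Let $d$ be the parabolic distance on $\R^m\times[0,\tau]$, $\tau\le1$. Let $\mathcal S$ be the set of matrix-valued functions $q$ with
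$$|q|\le\delta,\qquad |q(z)-q(\bar z)|\le d(z,\bar z)^{1/2}.$$
This set is convex, and compact for locally uniform convergence.

For $q\in\mathcal S$ put $a^{ij}=g^{ij}(Du_0+q)$. Applying (a) to the components of $v-u_0$, we solve $\partial_tv=a^{ij}D_{ij}v$ with $v(\cdot,0)=u_0$. By Lemma \ref{max} the solution with $v-u_0$ bounded is unique, and $|v-u_0|\le Ct$.

Let $\ell$ be the first order Taylor polynomial of $u_0$ at $x$. Then $v-\ell$ solves the same equation and is bounded by $Ct$ on $B_{\sqrt t}(x)\times[0,t]$. Now (b) gives $|D^2v|\le C$, and hence $|\partial_tv|\le C$. The interpolation inequality $\sup|Dw|^2\le C\sup|w|\,\sup|D^2w|$, applied to $w=v(\cdot,t)-v(\cdot,s)$, gives $|Dv(x,t)-Dv(x,s)|\le C|t-s|^{1/2}$. So $\tilde q=Dv-Du_0$ satisfies
$$|\tilde q|\le C\sqrt\tau,\qquad |\tilde q(z)-\tilde q(\bar z)|\le C\min\{d(z,\bar z),\sqrt\tau\}\le C\tau^{1/4}d(z,\bar z)^{1/2}.$$
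Therefore $q\mapsto\tilde q$ maps $\mathcal S$ into itself when $\tau$ is small. This map is continuous, by the uniform estimates above, (b) and uniqueness. The Schauder-Tychonoff theorem provides a fixed point. The corresponding $v$ solves \eqref{sys}, and it is smooth by repeated use of (c).
\end{proof}

\begin{cor}\label{cont}
Let $u_0$ be as in Lemma \ref{graph}. Suppose that every regular solution of \eqref{sys} satisfies $\varphi\le\varphi_0$ and $\|B\|^2\le C_0$, with $C_0$ depending only on $u_0$. Then there is a smooth solution for all $t\ge0$, regular on each finite interval.
\end{cor}

\begin{proof}
The hypotheses give $Du\in K$ and $|D^2u|\le\Lambda$ with a fixed $\Lambda$. So Lemma \ref{short} can be applied at the times $0,\tau,2\tau,\dots$ with the same $\tau$. The pieces join smoothly, because \eqref{sys} expresses all time derivatives through space derivatives.
\end{proof}

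\section{Space-like Submanifolds}

In this section $\sigma=-1$.

\subsection{Curvature Estimates}

\begin{pro}\label{lor}
We have $L\varphi\le0$ and $L\|B\|^2\le-2|Q|^2$.
\end{pro}

\begin{proof}
Since $Q\le0$, the first inequality is immediate from \eqref{phi}. By \eqref{B}, the second amounts to $\tr(P_{kl}P_{kl})\le4\tr E^2$.

Work in an orthonormal basis consisting of tangent and normal vectors. In such a basis a self-adjoint endomorphism has a symmetric even part and a skew-symmetric odd part. Hence the odd part of $P_{kl}$ makes a non-positive contribution to $\tr(P_{kl}P_{kl})$. Differentiating $P^2=P$ twice gives
$$\tfrac12(JP_{kl}+P_{kl}J)=-(P_kP_l+P_lP_k),$$
so the even part of $P_{kl}$ is $-J(P_kP_l+P_lP_k)$. As each $P_k$ is skew-symmetric, $P_lP_k$ is the transpose of $P_kP_l$. Therefore
$$\tr(P_{kl}P_{kl})\le\sum_{k,l}|P_kP_l+P_lP_k|^2\le4\sum_{k,l}|P_kP_l|^2=4\tr(P_kP_lP_lP_k)=4\tr E^2 .\qedhere$$
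\end{proof}

\subsection{Proof of the First Main Theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
The homogeneous space $\Gr^n$ is complete, so its bounded subsets are relatively compact. Hence $\varphi_0=\sup_M\varphi$ is finite, and Lemma \ref{graph} applies. By Proposition \ref{lor} and Lemma \ref{max}, along a regular solution neither $\varphi$ nor $\|B\|^2$ exceeds its initial supremum. Corollary \ref{cont} completes the proof.
\end{proof}

\begin{rem}
Since $|Q|^2\ge\|B\|^4/m$, we have $L(t\|B\|^2)\le0$ wherever $t\|B\|^2>m/2$. So this solution satisfies $\|B\|^2\le m/(2t)$.
\end{rem}

\section{Submanifolds in Euclidean Space}

In this section $\sigma=1$.

\subsection{Main Estimates}

\begin{pro}\label{euc}
We have $L\varphi\le-2(1-2\varphi)\|B\|^2$ and $L\|B\|^2\le10\|B\|^4$.
\end{pro}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of the horizontal plane. For a unit normal vector $\nu$,
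$$|\nu'|^2=\sum_k\ip\nu{\varepsilon_k}^2\le\sum_k\big(1-|P\varepsilon_k|^2\big)=m-\sum_i|e_i'|^2=\varphi .$$
Hence $\sum_{k,l}|B_{kl}''|^2\ge(1-\varphi)\|B\|^2$. Also $Q\le\|B\|^2I$, so $Q_{kl}\,e_k''\cdot e_l''\le\varphi\|B\|^2$. Now \eqref{phi} gives the first inequality.

The matrix $Q$ and the two blocks of $E$ are non-negative with trace $\|B\|^2$. So $|Q|^2\le\|B\|^4$ and $\tr E^2\le2\|B\|^4$. Since $P_{kl}$ is symmetric, $\tr(P_{kl}P_{kl})\ge0$, and \eqref{B} gives the second inequality.
\end{proof}

\begin{thm}\label{est}
Along a regular solution, neither $\varphi$ nor $\|B\|^2/(1-5\varphi)$ exceeds its initial supremum.
\end{thm}

\begin{proof}
A regular solution has $\sup\varphi<\frac15$ by definition. So $L\varphi\le0$, and Lemma \ref{max} applies to $\varphi$. Put $\eta=1-5\varphi$ and $w=\|B\|^2/\eta$. By Proposition \ref{euc},
$$L\eta\ge10(1-2\varphi)\|B\|^2\ge10\,\eta\|B\|^2 ,$$
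and therefore
\begin{equation}\label{w}
Lw-\frac2\eta\ip{\n\eta}{\n w}=\frac{L\|B\|^2-w\,L\eta}{\eta}\le0 .
\end{equation}
The function $\eta$ has a positive lower bound. Its gradient is bounded, because $D^2u$ is bounded. So Lemma \ref{max} applies to $w$.
\end{proof}

\subsection{Proof of the Second Main Theorem}

\begin{proof}[Proof of Theorem \ref{main2}]
Rotate so that the center of the ball is the horizontal plane. Join it to a tangent plane of $M$ by a curve of planes of length at most $R_0$. Along the curve choose orthonormal bases $e_i(s)$ whose derivatives $\dot e_i$ are normal to the moving plane. By the definition of the canonical metric, the curve has speed $(\sum_i|\dot e_i|^2)^{1/2}$. The matrix $(e_1'',\dots,e_m'')$ starts from $0$, moves with at most this speed, and has norm $\sqrt\varphi$. Hence
$$\varphi_0=\sup_M\varphi\le R_0^2<\tfrac15,$$
and Lemma \ref{graph} applies. By Theorem \ref{est}, every regular solution satisfies
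$$\varphi\le\varphi_0,\qquad \|B\|^2\le\frac{1}{1-5\varphi_0}\,\sup_{t=0}\|B\|^2 .$$
Corollary \ref{cont} completes the proof.
\end{proof}

\begin{rem}
The decay estimate of \cite{X} follows in the same way. If $R_0<\frac{\sqrt2}{12}\pi$, then $\varphi<\frac17$. Take $\eta=1-6\varphi>\frac17$ instead, so that $L\eta\ge12\,\eta\|B\|^2$. The left side of \eqref{w} is then at most $-2\eta w^2\le-\frac27w^2$. Lemma \ref{max}, applied to $tw$ with $A=\frac72$, gives $\|B\|^2\le7/(2t)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BK} T. Binz and B. Kov\'acs, \emph{A convergent finite element algorithm for mean curvature flow in arbitrary codimension}, arXiv:2107.10577.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. (2) \textbf{130} (1989), 453--471.

\bibitem{ES} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

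\bibitem{Fr} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{Hu} J. E. Hutchinson, \emph{Second fundamental form for varifolds and the existence of surfaces minimising curvature}, Indiana Univ. Math. J. \textbf{35} (1986), 45--71.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LaLo} B. Lambert and J. D. Lotay, \emph{Spacelike mean curvature flow}, arXiv:1808.01994.

\bibitem{LL} A.-M. Li and J. Li, \emph{An intrinsic rigidity theorem for minimal submanifolds in a sphere}, Arch. Math. \textbf{58} (1992), 582--594.

\bibitem{Lu} F. Lubbe, \emph{Evolution of contractions between non-compact manifolds}, arXiv:1805.12540.

\bibitem{SS} A. Savas-Halilaj and K. Smoczyk, \emph{Codimension two mean curvature flow of entire graphs}, arXiv:2403.10739.

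\bibitem{W1} M.-T. Wang, \emph{Gauss maps of the mean curvature flow}, Math. Res. Lett. \textbf{10} (2003), 287--299.

\bibitem{W2} M.-T. Wang, \emph{The mean curvature flow smoothes Lipschitz submanifolds}, arXiv:math/0209176.

\bibitem{X} Y. L. Xin, \emph{Mean curvature flow with convex Gauss image}, arXiv:math/0512380.

\bibitem{XY} Y. L. Xin and L. Yang, \emph{Mean curvature flow via convex functions on Grassmannian manifolds}, arXiv:0807.1440.

\end{thebibliography}

\end{document}
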